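\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\del}{\partial}
\newcommand{\ud}{\underline{\partial}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf\Large Stability of a coupled wave-Klein-Gordon system\\ from one bilinear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dong and Wyatt on global existence and sharp decay for the system $-\Box u=uv+u\del_t v$, $-\Box v+v=uv$ in three space dimensions. With suitable norms on hyperboloids, the nonlinear part of Duhamel's formula is a bounded bilinear map, so the solution is the fixed point of a contraction. The proof needs no bootstrap argument, no hierarchy of growing energies, and no pointwise estimate other than Sobolev's inequality.
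\end{abstract}

\section{Introduction}

\paragraph{Model problem.}
Let $\Box=-\del_t^2+\Delta$ on $\RR^{3+1}$. We study the system
\begin{equation}\label{eq:model}
-\Box u=uv+u\del_t v,\qquad -\Box v+v=uv,
\end{equation}
with Cauchy data
\begin{equation}\label{eq:data}
(u,\del_t u,v,\del_t v)(2,\cdot)=(u_0,u_1,v_0,v_1).
\end{equation}
Every nonlinear term contains the undifferentiated wave component. The usual wave energy does not control this factor in $L^2$, and its expected decay rate $t^{-1}$ is not integrable.

\paragraph{Previous work and motivation.}
Small solutions of quadratic Klein-Gordon equations were constructed by Klainerman \cite{Kl}, using energies on hyperboloids, and by Shatah \cite{Sh}, using normal forms. Coupled wave-Klein-Gordon systems were then treated by Georgiev \cite{Ge}, Tsutsumi \cite{Ts}, Katayama \cite{Ka} and LeFloch and Ma \cite{LM}, among others.

Dong and Wyatt \cite{DW} proved global existence and decay for \eqref{eq:model}. They split $u$ into two waves and transform each of them, and they view $v$ as a field of variable mass. They then close a bootstrap of seven bounds, using a sup-norm estimate for the wave equation and an ODE analysis along rays for the Klein-Gordon equation.

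The work closest to ours, and the simplest earlier proof we know, is that of Dong \cite{D1}, which covers a larger class of couplings. He uses a single transformation, adding to $u$ its own source term. He estimates the resulting null form with the scaling vector field acting only on $u$, where it is controlled by the conformal energy of Ma and Huang \cite{MH}. This removes the splitting, the sup-norm estimate and the ODE analysis. There remains a bootstrap of five bounds on three kinds of energy, which grow like $1$, $s^\delta$ or $s^{1/2+\delta}$ in the hyperbolic time $s$, according to the number of derivatives. Zhang \cite{Zh} later treated data without compact support, by adding an analysis of the region outside the light cone.

\paragraph{Main result.}
We prove the main theorem of \cite{DW} in the following form.

\begin{theorem}[Global existence and decay]\label{thm:main}
Let $N\geq4$ be an integer and let $R>0$. There are $\eps_0,C>0$ with the following property. If the data \eqref{eq:data} are supported in $\{|x|\leq R\}$ and
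\begin{equation}\label{eq:small}
\|u_0,v_0\|_{H^{N+1}(\RR^3)}+\|u_1,v_1\|_{H^N(\RR^3)}\leq\eps<\eps_0,
\end{equation}
then \eqref{eq:model}--\eqref{eq:data} has a unique $C^2$ solution on $[2,\infty)\times\RR^3$. It lies in $C([2,\infty);H^{N+1})\cap C^1([2,\infty);H^N)$ and satisfies
\begin{equation}\label{eq:decay}
|u(t,x)|\leq C\eps\, t^{-1}\big(1+\big|t-|x|\big|\big)^{-1/2},\qquad |v(t,x)|\leq C\eps\, t^{-3/2}.
\end{equation}
\end{theorem}

The statement in \cite{DW} has $N\geq8$ and $|u|\lesssim t^{-1}$. The additional decay away from the light cone was obtained in \cite{D1} for $N\geq7$. Our constants depend on $R$, as do those of \cite{DW}, where the support is rescaled to the unit ball. Throughout, $A\lesssim B$ means $A\leq CB$, where $C$ depends only on $R$ and on the orders and weights of the norms involved.

We take the transformation and the treatment of the null form from \cite{D1}; the transformation goes back to \cite{Ts,DW}. Our contribution is a choice of norms in which these two ideas give a single bilinear estimate without loss, Proposition~\ref{prop:bilinear}. Three points make this work.
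\begin{itemize}
\item We discard the ordinary energy of $u$, and control one derivative fewer of $u$ than of $v$. Then $u$ and $w=v+\del_tv$ have the same regularity and the same weight.
\item One product rule, Lemma~\ref{lem:product}, handles every nonlinear term up to the top order. No energy grows, so high and low orders need not be separated.
\item The norms include $\Box u$ and $(-\Box+1)v$. The transformation then applies to arbitrary functions, and we can iterate on \eqref{eq:model} itself. No nonlinear local theory is needed.
\end{itemize}
An offset of one derivative is familiar from the Klein-Gordon-Zakharov system (see the introduction of \cite{DW}). For that system Dong \cite{D2} used a contraction argument, on flat slices and with different estimates. The linear estimates in Section~\ref{sec:basics} are known, but we prove them. We assume only the Sobolev embedding and the basic theory of the linear wave and Klein-Gordon equations (existence, uniqueness, $H^k$ regularity and finite speed of propagation).

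\subsection*{Outline}
Section~\ref{sec:basics} contains the energy and Sobolev inequalities, and Section~\ref{sec:products} deals with commutators, products and the null form. The bilinear estimate is proved in Section~\ref{sec:bilinear}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Basic estimates on hyperboloids}\label{sec:basics}

\subsection{Hyperboloids and weighted norms}

We translate time so that the data are given at $t_0=R+2$, and set
\[
r=|x|,\qquad s=\sqrt{t^2-r^2},\qquad \Kcal=\{t\geq t_0,\ r\leq t-1\}.
\]
A function is called \emph{admissible} if it is smooth on $\{t\geq t_0\}$ and vanishes outside $\Kcal$. The estimates of Sections~\ref{sec:basics}--\ref{sec:bilinear} concern admissible functions. In $\Kcal$ we have
\begin{equation}\label{eq:st}
1<s\leq t\leq s^2.
\end{equation}
The Lorentz boosts and the scaling vector field are
\[
L_a=x^a\del_t+t\del_a\quad(a=1,2,3),\qquad S=t\del_t+x^a\del_a,
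\]
where repeated Latin indices are summed. We write $\Gamma$ for any of $\del_t,\del_a,L_a$, and $\Gamma^I$ for a product of $|I|$ such fields in any order. We set $|f|_k=\sum_{|I|\leq k}|\Gamma^If|$.

A \emph{slice} is either the initial plane $\Sigma_0=\{t=t_0\}$ or one of the truncated hyperboloids
\[
\Hcal_s=\{t^2-r^2=s^2,\ t\geq t_0\},\qquad s\geq1.
\]
Each slice is a graph over $\RR^3$ or over the exterior of a ball centred at the origin, and we give it the measure $dx$. For a \emph{weight} $\omega=s^pt^q$ with $p,q\in\RR$, define
\begin{equation}\label{eq:norm}
\|f\|_{k,\omega}=\sup_{\text{slices }\Sigma}\big\|\omega\,|f|_k\big\|_{L^2(\Sigma\cap\Kcal)}.
\end{equation}
On $\Sigma_0\cap\Kcal$ every weight is comparable to $1$. Cauchy data are measured by
\[
d_k(f)=\|f(t_0)\|_{H^{k+1}}+\|\del_tf(t_0)\|_{H^k}.
\]

\subsection{Energy estimates}

The first estimate below comes from the standard hyperboloidal energy \cite{Kl,LM}. The second comes from the conformal energy of \cite{MH}, used as in \cite{D1}.

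\begin{lemma}\label{lem:energy}
Every admissible $\phi$ satisfies
\begin{align}
\|\phi\|_{0,1}+\|\del_t\phi\|_{0,s/t}&\lesssim d_0(\phi)+\|(-\Box+1)\phi\|_{0,s^{3/2}},\label{eq:KG0}\\
\|\phi\|_{1,s/t}+\|S\phi\|_{0,s/t}&\lesssim d_0(\phi)+\|\Box\phi\|_{0,s^{5/2}}.\label{eq:W0}
\end{align}
\end{lemma}

\begin{proof}
The contribution of $\Sigma_0$ to the left-hand sides is $\lesssim d_0(\phi)$, so we consider the hyperboloids. In the coordinates $(s,x)$ the coordinate vector fields are $\del_s=(s/t)\del_t$ and $\ud_a=t^{-1}L_a$. With $D=x^a\ud_a$, the chain rule gives
\[
S=s\del_s+D,\qquad -\Box=\del_s^2+s^{-1}(2D+3)\del_s-\ud_a\ud_a.
\]
We use two identities of the form
\begin{equation}\label{eq:div}
\del_se+\ud_aj^a=2Mh.
\end{equation}
For the Klein-Gordon operator we take
\begin{align*}
h&=(-\Box+1)\phi, & M&=\del_s\phi,\\
e&=M^2+|\ud\phi|^2+\phi^2, & j^a&=2s^{-1}x^aM^2-2M\ud_a\phi,
\end{align*}
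and \eqref{eq:div} follows by expanding. For the wave operator we take
\begin{align*}
h&=-s\Box\phi, & M&=(s\del_s+2D+2)\phi,\\
e&=M^2+s^2|\ud\phi|^2, & j^a&=2sx^a|\ud\phi|^2-2sM\ud_a\phi.
\end{align*}
Here \eqref{eq:div} follows from $h=\del_sM-s\,\ud_a\ud_a\phi$ and
\[
2s\,\ud_aM\,\ud_a\phi=s(s\del_s+2D+8)|\ud\phi|^2=\del_s\big(s^2|\ud\phi|^2\big)+\ud_a\big(2sx^a|\ud\phi|^2\big).
\]

In either case let $E(s)=\int_{\Hcal_s}e\,dx$, and integrate \eqref{eq:div} with respect to $ds\,dx$ over $\{t\geq t_0,\ 1\leq s\leq\sigma\}$. The hyperboloid $\Hcal_1$ misses $\Kcal$. The boundary term on $\Sigma_0$ has density $e+s^{-1}x^aj^a=O(|\phi|_1^2)$. Since $M^2\leq e$, we obtain
\[
E(\sigma)\lesssim d_0(\phi)^2+\int_1^\sigma E(s)^{1/2}\|h\|_{L^2(\Hcal_s)}\,ds.
\]
Taking the supremum over bounded intervals of $\sigma$, and using that $s^{-3/2}$ is integrable, we find
\begin{equation}\label{eq:E}
\sup_{s\geq1}E(s)^{1/2}\lesssim d_0(\phi)+\|h\|_{0,s^{3/2}}.
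\end{equation}
In the Klein-Gordon case this gives \eqref{eq:KG0}.

In the wave case, $L_a\phi=t\ud_a\phi$ and $S\phi=M-D\phi-2\phi$. Moreover $s^2\del_t=tS-x^aL_a$ and $t\del_a=L_a-x^a\del_t$, so that $|\del\phi|\lesssim|S\phi|+\sum_a|L_a\phi|$ by \eqref{eq:st}. Therefore
\[
(s/t)\big(|\phi|_1+|S\phi|\big)\lesssim|M|+s|\ud\phi|+s|\phi|/r.
\]
Now \eqref{eq:W0} follows from \eqref{eq:E} and Hardy's inequality $\|\phi/r\|_{L^2(\Hcal_s)}\leq2\|\ud\phi\|_{L^2(\Hcal_s)}$. The latter holds on the truncated hyperboloids too: on each ray $\{r\geq\rho\}$, $\rho\geq0$, apply the Cauchy-Schwarz inequality to $\int_\rho^\infty g^2\,dr\leq-2\int_\rho^\infty rgg'\,dr$.
\end{proof}

\subsection{Sobolev-type inequality}

The next lemma is the usual Sobolev inequality on hyperboloids \cite{Kl,Ho,LM}.

\begin{lemma}\label{lem:sobolev}
For $k\geq2$ and any weight $\omega$, we have $\omega\,t^{3/2}|f|_{k-2}\lesssim\|f\|_{k,\omega}$ in $\Kcal$.
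\end{lemma}

\begin{proof}
It suffices to take $k=2$. Fix a point $(t,x)\in\Kcal$, which lies on some $\Hcal_s$. Let $\Omega\subset\RR^3$ be a cube of side $t$ with a vertex at $x$, whose edges from $x$ are parallel to the axes and point away from the coordinate planes. For $y\in\Omega$ we have $|y|\geq|x|$, and $\tau(y)=\sqrt{s^2+|y|^2}$ lies between $t$ and $3t$. Thus the graph of $\tau$ over $\Omega$ is contained in $\Hcal_s$, and $\omega$ is comparable to $\omega(t,x)$ on it. The function $g(y)=f(\tau(y),y)$ satisfies
\[
\del_ag=\tau^{-1}L_af,\qquad \del_a\del_bg=\tau^{-2}L_aL_bf-y^a\tau^{-3}L_bf.
\]
Rescaling the embedding $H^2\subset L^\infty$ from the unit cube, we get
\[
\omega(t,x)\,t^{3/2}|g(x)|\lesssim\omega(t,x)\sum_{i\leq2}t^i\|\nabla^ig\|_{L^2(\Omega)}\lesssim\|f\|_{2,\omega}.\qedhere
\]
\end{proof}

\section{Estimates for commutators, products and the null form}\label{sec:products}

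\subsection{Commutator estimates}

Each $\Gamma$ commutes with $\Box$. The commutators $[\Gamma,\del_t]$ and $[\Gamma,S]$ are constant-coefficient vector fields, so
\begin{equation}\label{eq:comm}
\big|[\Gamma^I,\del_t]f\big|+\big|[\Gamma^I,S]f\big|\lesssim|f|_{|I|}.
\end{equation}
In $\Kcal$ we also have
\begin{equation}\label{eq:crude}
|Sf|_k\lesssim t\,|f|_{k+1},\qquad |t^{-1}f|_k\lesssim t^{-1}|f|_k.
\end{equation}
The first bound follows from \eqref{eq:comm} and $r\leq t$. The second holds because $\Gamma^I(t^{-1})$ is smooth for $t>0$ and homogeneous of degree at most $-1$.

\begin{proposition}[Higher-order energy estimates]\label{prop:linear}
For $k\geq0$, every admissible $\phi$ satisfies
\begin{align}
\|\phi\|_{k,1}+\|\del_t\phi\|_{k,s/t}&\lesssim d_k(\phi)+\|(-\Box+1)\phi\|_{k,s^{3/2}},\label{eq:KG}\\
\|\phi\|_{k+1,s/t}+\|S\phi\|_{k,s/t}&\lesssim d_k(\phi)+\|\Box\phi\|_{k,s^{5/2}}.\label{eq:W}
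\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:energy} to $\Gamma^I\phi$ for $|I|\leq k$, and use \eqref{eq:comm}. To bound the data, let $f=(-\Box+m)\phi$ with $m=1$ or $m=0$. Eliminating time derivatives by means of $\del_t^2\phi=\Delta\phi-m\phi+f$ gives
\[
d_0(\Gamma^I\phi)\lesssim d_k(\phi)+\big\||f|_k\big\|_{L^2(\Sigma_0)}.
\]
The last term is controlled by the norm of the source, because $\Sigma_0$ is a slice.
\end{proof}

\subsection{Product and null form estimates}

In a product the weights multiply, and a factor $t^{3/2}$ is gained.

\begin{lemma}\label{lem:product}
For $k\geq3$ and any weights $\omega,\omega'$,
\[
\|fg\|_{k,\,\omega\omega't^{3/2}}\lesssim\|f\|_{k,\omega}\,\|g\|_{k,\omega'}.
\]
\end{lemma}

\begin{proof}
Since $k\geq3$, Leibniz's rule gives $|fg|_k\lesssim|f|_{k-2}|g|_k+|f|_k|g|_{k-2}$. Bound the factors of order $k-2$ by Lemma~\ref{lem:sobolev}, and take the $L^2$ norm on any slice.
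\end{proof}

\begin{lemma}\label{lem:null}
For $k\geq3$, the null form $Q(f,g)=\del_tf\,\del_tg-\del_af\,\del_ag$ satisfies
\[
\|Q(f,g)\|_{k,\,s^2t^{1/2}}\lesssim\big(\|f\|_{k+1,s/t}+\|Sf\|_{k,s/t}\big)\|g\|_{k+1,s/t}.
\]
\end{lemma}

\begin{proof}
As in \cite{D1}, we use the classical identity
\[
t\,Q(f,g)=Sf\,\del_tg-\del_af\,L_ag.
\]
Lemma~\ref{lem:product} bounds its right-hand side at order $k$ with weight $(s/t)^2t^{3/2}=s^2t^{-1/2}$. By \eqref{eq:crude}, division by $t$ improves the weight by a factor $t$.
\end{proof}

\section{The bilinear estimate}\label{sec:bilinear}

Fix $N\geq4$. We measure the wave and Klein-Gordon components by
\begin{align*}
\|u\|_{W}&=\|u\|_{N,s/t}+\|Su\|_{N-1,s/t}+\|\Box u\|_{N-1,s^{3/2}},\\
\|v\|_{KG}&=\|v\|_{N,1}+\|\del_tv\|_{N,s/t}+\|(-\Box+1)v\|_{N,s^{3/2}}.
\end{align*}
In the next statement $u$ and $v$ are not assumed to solve any equation.

\begin{proposition}[Bilinear estimate]\label{prop:bilinear}
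Let $u,v$ be admissible with finite norms, and let $\phi,\psi$ solve
\[
-\Box\phi=u(v+\del_tv),\qquad(-\Box+1)\psi=uv,
\]
with zero data at $t=t_0$. Then $\phi,\psi$ are admissible and
\[
\|\phi\|_W+\|\psi\|_{KG}\lesssim\|u\|_W\|v\|_{KG}.
\]
\end{proposition}

\begin{proof}
Admissibility follows from finite speed of propagation. We may assume $\|u\|_W=\|v\|_{KG}=1$. Put $w=v+\del_tv$. The definition of $\|v\|_{KG}$, together with \eqref{eq:crude} for the term $Sw$, gives
\[
\|w\|_{N,s/t}+\|w\|_{N-1,1}+\|Sw\|_{N-1,s/t^2}+\|(-\Box+1)w\|_{N-1,s^{3/2}}\lesssim1.
\]
Hence each expression $F$ in the following table satisfies $\|F\|_{k,\omega}\lesssim1$. Rows (a)--(f) follow from Lemma~\ref{lem:product}, and row (g) from Lemma~\ref{lem:null}. The last column uses only \eqref{eq:st}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & F & k & \text{weights of the factors} & \omega & \text{lower bound for }\omega\\ \hline
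\text{(a)} & uv & N & s/t,\ \ 1 & st^{1/2} & s^{3/2}\\
\text{(b)} & uw & N-1 & s/t,\ \ 1 & st^{1/2} & s^{3/2}\\
\text{(c)} & uw & N & s/t,\ \ s/t & s^2t^{-1/2} & s/t\\
\text{(d)} & w\,Su & N-1 & s/t,\ \ s/t & s^2t^{-1/2} & s/t\\
\text{(e)} & u\,Sw & N-1 & s/t,\ \ s/t^2 & s^2t^{-3/2} & s/t\\
\text{(f)} & w\Box u,\ \ u(-\Box+1)w & N-1 & s/t,\ \ s^{3/2} & s^{5/2}t^{1/2} & s^{5/2}\\
\text{(g)} & Q(u,w) & N-1 & & s^2t^{1/2} & s^{5/2}
\end{array}
\]

\emph{The Klein-Gordon component.} Row (a) and \eqref{eq:KG} with $k=N$ give $\|\psi\|_{KG}\lesssim1$.

\emph{The wave component.} Row (b) gives $\|\Box\phi\|_{N-1,s^{3/2}}\lesssim1$. For the other two terms of $\|\phi\|_W$, set $\Phi=\phi+uw$. Since $-\Box\phi=uw$, Leibniz's rule yields
\begin{equation}\label{eq:normal}
-\Box\Phi=2Q(u,w)+u(-\Box+1)w-w\Box u.
\end{equation}
By rows (f) and (g), $\|\Box\Phi\|_{N-1,s^{5/2}}\lesssim1$. By row (c) on the slice $\Sigma_0$, $d_{N-1}(\Phi)=d_{N-1}(uw)\lesssim1$. So \eqref{eq:W} with $k=N-1$ gives
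\[
\|\Phi\|_{N,s/t}+\|S\Phi\|_{N-1,s/t}\lesssim1.
\]
By rows (c), (d) and (e), the same bound holds with $uw$ in place of $\Phi$. It therefore holds for $\phi=\Phi-uw$.
\end{proof}

\section{Proof of the stability result and a remark}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The fixed point.} Let $X$ be the space of admissible pairs $z=(u,v)$ for which $\|z\|=\|u\|_W+\|v\|_{KG}$ is finite, and let $\overline X$ be its completion. For $z,z'\in X$, let $B(z,z')$ be the pair $(\phi,\psi)$ of Proposition~\ref{prop:bilinear}, formed from the first component of $z$ and the second component of $z'$. Then $B$ extends to a bounded bilinear map $\overline X\times\overline X\to\overline X$.

Mollify the data at scale $1/n$, so that they are supported in $\{r\leq R+1=t_0-1\}$. Let $\ell_n$ be the pair solving the free wave and Klein-Gordon equations with the mollified data. By Proposition~\ref{prop:linear}, $(\ell_n)$ is a Cauchy sequence in $X$. Call its limit $\ell\in\overline X$. For some $C_0=C_0(N,R)$ we have
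\[
\|\ell\|\leq C_0\eps,\qquad\|B(z,z')\|\leq C_0\|z\|\,\|z'\|.
\]
Take $\eps_0=1/(8C_0^2)$. The map $z\mapsto\ell+B(z,z)$ sends the ball $\{\|z\|\leq2C_0\eps\}$ of $\overline X$ to itself, with Lipschitz constant at most $4C_0^2\eps\leq1/2$. It has a fixed point $z$ in this ball.

\emph{Existence and decay.} Choose $z_n=(f_n,g_n)\in X$ converging to $z$. Then $\tilde z_n=\ell_n+B(z_n,z_n)$ also converges to $z$. Its components $(\tilde f_n,\tilde g_n)$ take the mollified data and satisfy
\[
-\Box\tilde f_n=f_n(g_n+\del_tg_n),\qquad(-\Box+1)\tilde g_n=f_ng_n.
\]
Since $N\geq4$, Lemma~\ref{lem:sobolev} gives
\begin{equation}\label{eq:sup}
st^{1/2}|f|_2+t^{3/2}|g|_2\lesssim\|(f,g)\|\qquad\text{in }\Kcal,\text{ for all }(f,g)\in X.
\end{equation}
Thus $z_n$ and $\tilde z_n$ converge in $C^2(\{t\geq t_0\})$ to the same pair $(u,v)$. This pair vanishes outside $\Kcal$, solves \eqref{eq:model}, and takes the given data. By \eqref{eq:sup} and $s^2\geq t(t-r)$,
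\[
|u|\lesssim\eps\,t^{-1}(t-r)^{-1/2},\qquad|v|\lesssim\eps\,t^{-3/2}\qquad\text{in }\Kcal.
\]
As $t-r\geq1$ in $\Kcal$, undoing the time translation gives \eqref{eq:decay}.

\emph{Uniqueness and regularity.} The difference $\zeta$ of two $C^2$ solutions has zero data and satisfies $|\Box\zeta|\leq c\,(|\zeta|+|\del\zeta|)$ with $c$ locally bounded. It vanishes by the energy inequality in backward light cones.

Our solution is $C^2$ and supported in $\Kcal$, so it lies in $Y_2$, where $Y_k=C_tH^k\cap C^1_tH^{k-1}$. Suppose that $u,v\in Y_k$ with $2\leq k\leq N$. Since $H^k(\RR^3)$ is an algebra, $uv\in C_tH^k$, and the second equation gives $v\in Y_{k+1}$. Then $u(v+\del_tv)\in C_tH^k$, and the first equation gives $u\in Y_{k+1}$. By induction $u,v\in Y_{N+1}$.
\end{proof}

\paragraph{Concluding remark.}
The argument uses the absence of derivatives in the source of the Klein-Gordon equation. For a term $u\del_tv$ in that equation, row (c) gives the weight $s^2t^{-1/2}$ at order $N$. Near the boundary of $\Kcal$ this weight is only of size $s$, which is too weak for \eqref{eq:KG}. Such terms do not occur in \eqref{eq:model}; they are covered by the energy hierarchy of \cite{D1}.

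\end{document}
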